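\documentclass[english]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\du}{\mathsf{d}_\circ}
\newcommand{\dH}{\mathsf{d}_H}

\begin{document}
\title{Interleaved Codes in the Ulam Metric:\\ A Short Proof via Residues of Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the interleaved permutation codes that Farnoud, Skachek, and
Milenkovic proposed for correcting translocation errors in flash memories. Their
main construction theorem states that interleaving $2t+1$ codes of Hamming
distance $4t+1$ produces a code of Ulam distance at least $2t+1$. We prove this
in a few lines, starting from the definition of a translocation. The proof needs
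only Hamming distance $2t+1$, a condition that is also necessary. The same
argument reduces decoding of the interleaved code, in linear time, to decoding
of its components. We also include a short proof of the distance bound behind
the asymptotically good codes of the same authors.
\end{abstract}

\section{Introduction}

In rank modulation, a group of flash memory cells stores a permutation, namely
the order of the cells by charge~\cite{JMSB}. When one cell loses much of its
charge, it may fall past many others in this order. Farnoud, Skachek, and
Milenkovic~\cite{FSM} called such an event a \emph{translocation}, and began the
systematic study of codes in the corresponding metric, the Ulam metric.

The capacity of these codes is found in~\cite{FSM} by short Gilbert--Varshamov
and Singleton arguments, which we do not revisit. Our subject is the main
construction theorem of that work,~\cite[Theorem~17]{FSM}. It splits the
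elements into $2t+1$ residue classes, protects each class by a code of Hamming
distance $4t+1$, and asserts that the interleaved code corrects $t$
translocations. The original proof passes through a permutation halfway between
two codewords. Since that permutation need not be interleaved, its structure has
to be recovered. This is done in~\cite[Lemmas~20--22]{FSM} by means of pivot
classes, segments, and a four-part rearrangement of a sequence of
translocations.

Later work produced other codes in the Ulam metric. Farnoud and
Milenkovic~\cite{FM} extended interleaving to multipermutations. Gabrys et
al.~\cite{GYFSBD} gave an improved construction.\footnote{Our knowledge of this
construction comes from the abstract of~\cite{GYFSBD} and the summary
in~\cite{WNCV}.} Goldenberg, Habib, and Karthik~\cite{GHK} obtained positive
rate with relative distance close to one. For a fixed number of errors, Wang et
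al.~\cite{WNCV} and Wu et al.~\cite{WBNVW} achieved logarithmic redundancy,
which is far less than that of the interleaved codes. We are not aware of an
earlier simplification of the proof of~\cite[Theorem~17]{FSM}.

The proof below compares two codewords directly. An element that is never picked
up during $2t$ translocations drifts by at most $2t$ positions. In two
codewords, however, its positions agree modulo $2t+1$. It therefore ends where
it began, and so the codewords differ in at most $2t$ positions. No intermediate
permutation is analyzed, and no result of~\cite{FSM} is used.

Both ingredients are familiar. The drift bound is elementary. It is used in a
counting argument in~\cite[Section~III]{WNCV}, and a related observation
is~\cite[Lemma~2]{FM}. Confining each element to a residue class of positions is
the construction of Kl{\o}ve et al.~\cite{KLTT} and of Tamo and
Schwartz~\cite{TS} for the Chebyshev metric, where decoding by rounding is also
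standard (see, e.g.,~\cite{YS}). Residues of positions are used
in~\cite[Section~IV]{FSM} to locate a single translocation. Our contribution is
to observe that the two ingredients together prove the theorem for every $t$,
under the weakest possible hypothesis on the components.

Section~\ref{sec:defs} fixes the notation and proves the drift bound. The
theorem is proved in Section~\ref{sec:main}. Sections~\ref{sec:two}
and~\ref{sec:dec}, on which that proof does not depend, treat the second
interleaving construction of~\cite{FSM} and decoding. Section~\ref{sec:concl}
concludes.

\section{Basic Definitions}\label{sec:defs}

Let $[n]=\{1,\dots,n\}$, and let $\Sn$ be the set of permutations of $[n]$,
written as words $\sigma=(\sigma(1),\dots,\sigma(n))$. Thus $\sigma^{-1}(a)$ is
the \emph{position} of the element $a$. A \emph{code over} a finite set $P$ is a
nonempty set of orderings of $P$. It has minimum distance at least $d$ if any
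two distinct codewords are at distance at least $d$.

A \emph{translocation} picks up one element and reinserts it at another
position, shifting each element that it passes by one place. The \emph{Ulam
distance} $\du(\sigma,\pi)$ is the least number of translocations that turn
$\sigma$ into $\pi$. The \emph{Hamming distance} $\dH(\sigma,\pi)$ is the number
of positions at which $\sigma$ and $\pi$ differ, or equivalently, the number of
elements $a$ with $\sigma^{-1}(a)\ne\pi^{-1}(a)$.

\begin{lem}\label{lem:drift}
If $\sigma,\pi\in\Sn$ and $\du(\sigma,\pi)\le m$, then all but at most $m$
elements $a$ satisfy
\[
|\sigma^{-1}(a)-\pi^{-1}(a)|\le m .
\]
\end{lem}
\begin{proof}
Turn $\sigma$ into $\pi$ by at most $m$ translocations. At most $m$ elements are
ever picked up. Every other element moves by at most one position in each step.
\end{proof}

The \emph{interleaving} $\sigma_1\circ\cdots\circ\sigma_d$ of $d$ words takes
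one entry from each word in turn, so that $\sigma_i(k)$ is placed at position
$(k-1)d+i$. For codes $C_1,\dots,C_d$, we write $C_1\circ\cdots\circ C_d$ for
the set of all such interleavings with $\sigma_i\in C_i$.

The supplementary results, but not the main proof, use the classical identity
\begin{equation}\label{eq:lcs}
\du(\sigma,\pi)=n-l(\sigma,\pi),
\end{equation}
where $l(\sigma,\pi)$ is the length of a longest common subsequence~\cite{AD}.
It holds because the elements that are never picked up form a common
subsequence, while any element outside a common subsequence can be added to it
by one translocation. The elements at which $\sigma$ and $\pi$ agree form a
common subsequence, so \eqref{eq:lcs} gives
\begin{equation}\label{eq:uh}
\du(\sigma,\pi)\le\dH(\sigma,\pi).
\end{equation}

\section{Codes Correcting $t$ Translocations}

\subsection{Interleaving Codes over Residue Classes}\label{sec:main}

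For positive integers $s$ and $d$, let $n=sd$ and
\[
P_i=\{a\in[n]: a\equiv i \pmod d\},\qquad i\in[d].
\]

\begin{thm}\label{thm:main}
For each $i\in[d]$, let $C_i$ be a code over $P_i$ with minimum Hamming distance
at least $d$. Then $C=C_1\circ\cdots\circ C_d$ is a code over $[n]$ with minimum
Ulam distance at least $d$.
\end{thm}

Since $4t+1\ge 2t+1$, the case $d=2t+1$ contains the theorem of Farnoud,
Skachek, and Milenkovic.

\begin{cor}[{\cite[Theorem~17]{FSM}}]\label{cor:fsm}
Let $s,t\ge1$, $d=2t+1$, and $n=sd$. If each $C_i$ is a code over $P_i$ with
minimum Hamming distance at least $4t+1$, then $C_1\circ\cdots\circ C_{2t+1}$ is
a code over $[n]$ with minimum Ulam distance at least $2t+1$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $P_i$ partition $[n]$, so $C\subseteq\Sn$. Suppose that
$\sigma=\sigma_1\circ\cdots\circ\sigma_d$ and $\pi=\pi_1\circ\cdots\circ\pi_d$
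are codewords with $\du(\sigma,\pi)\le d-1$. By Lemma~\ref{lem:drift}, for all
but at most $d-1$ elements $a$, the positions $\sigma^{-1}(a)$ and $\pi^{-1}(a)$
differ by less than $d$. Both positions are congruent to $a$ modulo $d$, so they
are equal. Hence, for every $i$,
\[
\dH(\sigma_i,\pi_i)\le\dH(\sigma,\pi)\le d-1 .
\]
The hypothesis on $C_i$ forces $\sigma_i=\pi_i$, and thus $\sigma=\pi$.
\end{proof}

\textit{Remark:} Neither the hypothesis nor the conclusion of
Theorem~\ref{thm:main} can be improved. If some $C_i$ has two distinct words at
Hamming distance less than $d$, complete both with the same words of the other
components. By \eqref{eq:uh}, the resulting codewords are at Ulam distance less
than $d$. Next, for $s\ge2$, the permutations $(1,\dots,n)$ and
$(d+1,\dots,n,1,\dots,d)$ differ by $d$ translocations, although their $i$th
components are at the largest possible Hamming distance $s$ for every $i$.

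Let $A_H(s,d)$ be the largest size of a permutation code of length $s$ with
minimum Hamming distance at least $d$. Theorem~\ref{thm:main} yields
$A_H(s,d)^d$ codewords, for $d$ of either parity, whereas
Corollary~\ref{cor:fsm} yields $A_H(s,2d-1)^d$ codewords for odd $d$. In
particular, the construction gives more than one codeword for all
$2\le d\le\sqrt n$, rather than only for $d$ up to about $\sqrt{n/2}$.

\subsection{Interleaving with a Fixed Permutation}\label{sec:two}

The asymptotically good codes of~\cite{FSM} come from a second construction. Let
$\mu=(1,\dots,p)$, whose entries we call \emph{markers}. For an ordering
$\sigma$ of $Q=\{p+1,\dots,2p-1\}$, we have
\[
\mu\circ\sigma=(1,\sigma(1),2,\sigma(2),\dots,\sigma(p-1),p).
\]
The bound $\du(\mu\circ\sigma,\mu\circ\pi)\ge\frac23\dH(\sigma,\pi)$
is~\cite[Theorem~25]{FSM}. In fact the two distances are equal. This embedding
of the Hamming metric appears in Fischer et al.~\cite[Lemma~6.3]{FGHK}, and we
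do not claim the statement as new. We include it because it, too, follows
quickly from comparing the two positions of each element.

\begin{prop}\label{prop:two}
For all orderings $\sigma,\pi$ of $Q$,
\[
\du(\mu\circ\sigma,\mu\circ\pi)=\dH(\sigma,\pi).
\]
\end{prop}
\begin{proof}
Let $D=\{a\in Q:\sigma^{-1}(a)\ne\pi^{-1}(a)\}$. By \eqref{eq:lcs} and
\eqref{eq:uh}, it is enough to show that every common subsequence $S$ of
$\mu\circ\sigma$ and $\mu\circ\pi$ omits at least $|D|$ elements. If $a\in D$
occurs in $S$, then the marker
\[
f(a)=1+\min\{\sigma^{-1}(a),\pi^{-1}(a)\}
\]
follows $a$ in one word and precedes it in the other, so $S$ omits $f(a)$. As
$a$ runs through the elements of $D$ in $S$ in order, both $\sigma^{-1}(a)$ and
$\pi^{-1}(a)$ strictly increase, so these markers are distinct. Thus each
$a\in D$ accounts for a different omitted element, either $a$ itself or $f(a)$.
\end{proof}

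\subsection{Decoding by Rounding}\label{sec:dec}

Efficient decoding of the codes of Corollary~\ref{cor:fsm} was left open
in~\cite[Section~V-D]{FSM}. Lemma~\ref{lem:drift} reduces this problem to
decoding the components.

Let $C$ be as in Theorem~\ref{thm:main} with $d=2t+1$. Suppose that
$\sigma\in C$ is stored and $\omega\in\Sn$ is read, where
$\du(\sigma,\omega)\le t$. For each element $a$, let $r(a)$ be the unique
integer with
\[
r(a)\equiv a \pmod d,\qquad |r(a)-\omega^{-1}(a)|\le t .
\]
For $j\in[n]$, set $y(j)=a$ if $a$ is the only element with $r(a)=j$. If there
is no such element, or more than one, set $y(j)=\epsilon$, an \emph{erasure}. An
\emph{error} is a position $j$ with $y(j)\notin\{\sigma(j),\epsilon\}$.

\begin{prop}\label{prop:dec}
If $y$ has $u$ errors and $v$ erasures, then $2u+v\le 2t$.
\end{prop}
\begin{proof}
Let $B=\{a: r(a)\ne\sigma^{-1}(a)\}$. Since $\sigma^{-1}(a)\equiv a\pmod d$,
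Lemma~\ref{lem:drift} gives $|B|\le t$. Put $X=\sigma^{-1}(B)$ and $Y=r(B)$, and
let $j\in[n]$. If $j\notin X$, then $r$ sends $\sigma(j)$ to $j$. If
$j\notin Y$, then $r$ sends no element other than $\sigma(j)$ to $j$. Hence all
errors and erasures lie in $X\cup Y$, and all errors lie in $X\cap Y$. It
follows that
\[
2u+v\le|X\cup Y|+|X\cap Y|=|X|+|Y|\le 2t.\qedhere
\]
\end{proof}

The word $y$ is computed with $O(n)$ arithmetic operations. Write
$y=y_1\circ\cdots\circ y_d$, so that $y_i$ is a word over
$P_i\cup\{\epsilon\}$. Since $2u+v<d$, a bounded-distance errors-and-erasures
decoder for $C_i$ recovers $\sigma_i$ from $y_i$. Therefore $C$ can be decoded
efficiently whenever its components can. Under the hypothesis of
Corollary~\ref{cor:fsm}, one may instead fill the erasures arbitrarily and use
component decoders for $2t$ substitutions.

\begin{example}
Let $t=1$ and $n=9$, and let $C_i$ consist of the three cyclic shifts of
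$(i,i+3,i+6)$. These codes have Hamming distance $3$, so Theorem~\ref{thm:main}
applies although Corollary~\ref{cor:fsm} does not. A translocation of the
element $2$ turns the codeword $\sigma$ below into $\omega$, from which the
decoder computes $y$:
\begin{align*}
\sigma&=(4,2,9,7,5,3,1,8,6),\\
\omega&=(4,9,7,5,3,1,2,8,6),\\
y&=(4,\epsilon,9,7,5,3,1,\epsilon,6).
\end{align*}
Here $r(2)=r(8)=8$, and no element is sent to position $2$. The words $y_1$ and
$y_3$ are already correct. The only word of $C_2$ consistent with
$y_2=(\epsilon,5,\epsilon)$ is $(2,5,8)$.
\end{example}

\section{Conclusion}\label{sec:concl}

Fewer than $d$ translocations cannot carry an element from one position to
another in the same residue class modulo $d$, unless that element is picked up.
This observation proves the interleaving theorem of Farnoud, Skachek, and
Milenkovic. It also lowers the Hamming distance required of the components from
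$4t+1$ to the optimal value $2t+1$, and it reduces decoding to rounding followed
by decoding in the Hamming metric.

\end{document}
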